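\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\z}{\vec{z}}
\newcommand{\g}{\vec{g}}
\newcommand{\p}{\vec{p}}
\newcommand{\one}{\vec{1}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tphi}{\tilde{\varphi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}
\title{The Error Threshold of Submodular Maximization\\ with an Inexact Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider submodular maximization when an adversary may change each function value by a factor $1\pm\xi$. For a cardinality constraint $k$ on $n$ elements, Horel and Singer showed that the greedy algorithm tolerates $\xi=O(1/k)$ and that $\xi=n^{-1/2+\gamma}$ can rule out every constant approximation. We close this gap. For $\sqrt{n\log n}\ll k\ll n$, a $1-1/e-\eps$ approximation is achievable in polynomial time when $\xi=O(\sqrt{\log n/n})$, and no constant approximation is achievable with polynomially many queries when $\xi$ is of larger order. At the same threshold, the best ratio for unconstrained non-monotone maximization falls from $1/2$ to $1/4$. Our algorithms combine the two-point technique of the parallel double greedy algorithm with a gradient estimator based on Glauber dynamics.
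\end{abstract}

\section{Introduction}

This paper is about maximizing a submodular function whose values are known only approximately. A function $f:2^V\to\R_+$ on $n$ elements is submodular if the marginal value $f(S\cup\{i\})-f(S)$ of an element $i\notin S$ can only decrease as $S$ grows. An \emph{oracle with error $\xi$} is an arbitrary function $\tf$ such that
\[ |\tf(S)-f(S)|\le \xi f(S)\qquad\text{for all } S\subseteq V. \]
Such oracles arise when the objective is learned from data, read from a sketch, or only close to submodular. The errors are fixed and adversarial, so repeating a query does not help.

With an exact oracle, the optimal ratios are $1-1/e$ for a monotone function under a cardinality or matroid constraint~\cite{NWF78,NW78,CCPV11}, and $1/2$ for a general function with no constraint~\cite{FMV11,BFNS15}. Horel and Singer~\cite{HS16} posed the problem of characterizing the query complexity under a cardinality constraint $k$ as a function of $\xi$. They proved that greedy achieves a constant ratio when $\xi=O(1/k)$ and fails for polynomially larger errors. They also proved that, for a suitable $k$, an error of $n^{-1/2+\gamma}$ defeats every algorithm with polynomially many queries.

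These bounds are polynomially far apart for large $k$. For example, when $k=n^{3/4}$ and $\xi=n^{-1/2}$, both greedy and a random set guarantee a ratio of order $n^{-1/4}$, and the hardness result does not apply. To our knowledge, no better algorithm was known. In the unconstrained case, double greedy was known to tolerate $\xi=O(1/n)$~\cite{FAQA23}.

\medskip
\textbf{Our contribution.} We determine the tradeoff between the error, the number of queries, and the approximation ratio. Throughout, $0<\xi\le 1/2$, $0<\eps\le 1/4$, and ratios are in expectation. The parameter $L$ is the logarithm of the query budget, up to a constant factor.

\begin{theorem}\label{thm:card}
Let $\ln n\le L\le k^2/n$. The following hold for maximizing a monotone submodular function subject to a cardinality constraint $k$, given an oracle with error $\xi$:
\begin{itemize}
\item If $\xi\le\eps^3\sqrt{L/n}$, the ratio $1-1/e-O(\eps)$ is achievable in time $\poly(1/\eps)\,e^{O(L)}$;
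\item For every $\xi$, the ratio $\Omega\big(\frac kn+\frac{1}{1+\xi\sqrt{n/L}}\big)$ is achievable in time $e^{O(L)}$;
\item Every algorithm with at most $e^L$ queries has ratio $O\big(\frac kn+\frac{1}{1+\xi\sqrt{n/L}}\big)$.
\end{itemize}
\end{theorem}

Take $L$ to be a large multiple of $\ln n$, and let $k=\omega(\sqrt{n\log n})$ and $k=o(n)$. Then a constant approximation with polynomially many queries exists if and only if $\xi=O(\sqrt{\log n/n})$. Whenever it exists, the optimal constant $1-1/e$ can be approached in polynomial time. For larger errors, up to a small constant times $k/n$, the query complexity of a constant approximation is $\exp(\Theta(\xi^2n))$.

\begin{theorem}\label{thm:usm}
Let $\ln n\le L\le n$. The following hold for unconstrained maximization of a non-negative submodular function, given an oracle with error $\xi$:
\begin{itemize}
\item If $\xi\le\eps^5\sqrt{L/n}$, the ratio $1/2-O(\eps)$ is achievable in time $\poly(1/\eps)\,e^{O(L)}$;
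\item For even $n$, every algorithm with at most $e^L$ queries has ratio at most $1/4+O(\sqrt{L/n}/\xi)$.
\end{itemize}
\end{theorem}

A uniformly random set achieves $1/4$ without any queries~\cite{FMV11}. Our last theorem covers matroids and small values of $k$.

\begin{theorem}\label{thm:matroid}
Consider maximizing a monotone submodular function over a matroid of rank $k$, given an oracle with error $\xi$, and let $r=\min\{k,\sqrt n\}$.
\begin{itemize}
\item If $\xi\le\eps^3/r$, the ratio $1-1/e-O(\eps)$ is achievable in time $\poly(n/\eps)$;
\item For every $\xi$, the ratio $\Omega(1/(1+\xi r))$ is achievable in time $\poly(n)$;
\item For constants $\gamma>0$ and $C\ge1$ and a cardinality constraint $k\le n^{1/2-\gamma}$, every algorithm with at most $n^C$ queries has ratio $O_{\gamma,C}(1/(1+\xi k))$.
\end{itemize}
\end{theorem}

Thus the best polynomial-query ratio is determined up to a constant factor for every $\xi$ and every cardinality bound $k=n^{a}$ with constant $a\ne1/2$. Two small gaps remain. We do not get matching constants for $k$ between $n^{1/2-o(1)}$ and $\sqrt{n\log n}$. For general matroids, the error we tolerate is a factor $\sqrt{\log n}$ below the hardness threshold.

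\medskip\noindent
{\bf Related work.} Hassidim and Singer~\cite{HS17} proved hardness for constant adversarial error, and they showed that \emph{random} errors can be overcome; see also~\cite{HWYZ22}. For convex optimization, an error threshold of order $n^{-1/2}$ was established by Singer and Vondr\'ak~\cite{SV15} and by Risteski and Li~\cite{RL16}. For linear functions, recovering the coefficients from perturbed subset sums is the reconstruction problem of Dinur and Nissim~\cite{DN03}, where the same square root appears. Section~\ref{sec:glauber} can be read as a reconstruction theorem for non-linear functions.

\subsection{Our techniques}

One marginal value is a difference of two oracle answers, so its error is about $\xi$ times the optimum. A greedy algorithm adds up $k$ such errors. To do better, we must estimate many marginal values together and act on all of them at once.

We take the framework for this from the parallel double greedy algorithm of Ene, Nguy\~{\^{e}}n, and Vladu~\cite{ENV18}; Chen, Feldman, and Karbasi~\cite{CFK19} found a similar algorithm independently. Its central observation is that two points $\x\le\y$ bracket the gradient of the multilinear extension everywhere between them. That algorithm starts in the interior of the cube, where the gradient has a dimension-free $\ell_1$ bound. It moves all coordinates together and uses the shrinking gradient gap as a potential. In~\cite{ENV18} this saves parallel rounds. Here it means that an exact gradient is never needed. Any vector inside a bracket of constant width is good enough, because the potential pays for the width.

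Our main technical step finds such a vector. Between two nested sets, every marginal value of element $i$ lies in an unknown interval. Given a guess $\g$ for the marginal values, consider the Gibbs distribution proportional to $\exp(\beta(\tf(S)-\sum_{i\in S}g_i))$. If $g_i$ is below its interval, the true function favors including $i$, and if $g_i$ is above, it favors excluding $i$. We choose $\beta$ so that the oracle errors change each weight by a factor of at most $e^{L}$. This can conceal any one bias. It cannot conceal a collection of biases whose total relative entropy is much larger than $L$. A sample therefore indicates how to correct $\g$.

We may be unable to sample from this distribution, since Glauber dynamics can mix slowly. However, the chain always becomes \emph{locally stationary} quickly, in the sense of Liu, Mohanty, Raghavendra, Rajaraman, and Wu~\cite{LMRRW24}. We show that the brackets make local stationarity sufficient. The correction to $\g$ is the familiar moment-matching rule for Boltzmann machines~\cite{AHS85}.

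Under a constraint, the point $\eps\one$ may be infeasible, so we start from a multiple of the proportionally fair point~\cite{Kelly97}. We then run continuous greedy~\cite{CCPV11}, and we compare with the optimum at a point slightly above the current one, as in~\cite{ENV19}.

\medskip
{\bf Paper outline.} Section~\ref{sec:glauber} develops the estimator. Sections~\ref{sec:double} and~\ref{sec:cont} use it in the unconstrained and constrained problems. Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}

We assume that $V=[n]$ with $n\ge8$, that $f$ is not identically zero, and that matroids have no loops. Running times count oracle calls and arithmetic operations. We measure solutions by $f$; measuring them by $\tf$ changes a ratio by a factor of at most $(1+\xi)/(1-\xi)$. An oracle with error $\xi$ also has every larger error, so we may increase $\xi$ when convenient.

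\medskip
{\bf Basic notation.} We write $M$ for the optimal value, $O$ for an optimal set, and $\mu=\max_{|S|\le1}f(S)$. Then $\mu\le M$, and $f(S)\le n\mu$ for all $S$ by submodularity. Vector inequalities are coordinate-wise, $\one_S$ is the indicator vector of $S$, and $a^+=\max\{a,0\}$. The random set $R(\x)$ contains each $i$ independently with probability $x_i$, and $F(\x)=\E f(R(\x))$ is the multilinear extension. Its partial derivatives are $\nabla_iF(\x)=\E[f(R(\x)\cup\{i\})-f(R(\x)\setminus\{i\})]$.

\begin{lemma}[\cite{CCPV11}]\label{lem:concave}
If $\x\le\y$, then $\nabla F(\x)\ge\nabla F(\y)$. Hence $F$ is concave on the segment from $\x$ to $\y$, and $\ip{\nabla F(\x)}{\y-\x}\ge F(\y)-F(\x)\ge\ip{\nabla F(\y)}{\y-\x}$.
\end{lemma}

\begin{lemma}[\cite{CCPV11,CVZ10}]\label{lem:round}
Let $f$ be monotone. Given a point $\x$ in a matroid polytope, one can sample an independent set $S$ with $\E f(S)\ge F(\x)$ in polynomial time, without evaluating $f$.
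\end{lemma}

The next lemma is the interior-point observation of~\cite{ENV18}, in the form we need.

\begin{lemma}\label{lem:interior}
In the unconstrained problem, $\|\nabla F(\z)\|_1\le2M/\eps$ for all $\z\in[\eps,1-\eps]^n$. The projection of $\one_O$ onto this box has value at least $(1-2\eps)M$.
\end{lemma}
\begin{proof}
Let $S=\{i:\nabla_iF(\z)>0\}$. By Lemma~\ref{lem:concave}, $\eps\ip{\nabla F(\z)}{\one_S}\le F(\z)-F(\z-\eps\one_S)\le M$. Likewise, $-\eps\ip{\nabla F(\z)}{\one_{V\setminus S}}\le F(\z)-F(\z+\eps\one_{V\setminus S})\le M$.

To reach the projection from $\one_O$, first move the coordinates outside $O$ an $\eps$ fraction of the way to $1$. Then move those in $O$ an $\eps$ fraction of the way to $0$. By concavity and $F\ge0$, each move keeps a $1-\eps$ fraction of the value.
\end{proof}

\begin{lemma}\label{lem:moment}
If $f$ is monotone, then $(\E f(R(\y))^2)^{1/2}\le F(\y)+\mu/2$.
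\end{lemma}
\begin{proof}
Let $R=R(\y)$. The differences $f(R)-f(R\setminus\{i\})$ lie in $[0,\mu]$ and sum to at most $f(R)$. The Efron--Stein inequality gives $\mathrm{Var}\,f(R)\le\E\sum_i(f(R)-f(R\setminus\{i\}))^2\le\mu F(\y)$.
\end{proof}

\section{Marginal Values from Glauber Dynamics}\label{sec:glauber}

Fix $L\ge\ln n$, so that $L\ge2$. Let $W$ be a non-empty set of at most $n$ elements, and let $\varphi:2^W\to[0,U]$. We know $U$, and we can query a function $\tphi$ with $|\tphi-\varphi|\le\Delta:=\xi U$. Suppose that there are numbers $\ell_i\le u_i$, unknown to us, such that
\[ \ell_i\le\varphi(S\cup\{i\})-\varphi(S)\le u_i\qquad\text{for all } i\in W \text{ and } S\subseteq W\setminus\{i\}. \]
For $\g\in\R^W$, let $d_i(\g)$ be the distance from $g_i$ to $[\ell_i,u_i]$. The procedure in Figure~\ref{fig:marg} finds a vector for which these distances are small.

\begin{figure}[t]
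\begin{algorithmic}[1]
\Procedure{Marginals}{$\tphi,U$}
\State $\beta\gets L/\Delta$, \ $J\gets4n^2$, \ $\tau\gets\lceil14n^4Le^{10L}/\xi\rceil$
\State $g^{(0)}_i\gets\tphi(\{i\})-\tphi(\emptyset)$ for all $i\in W$
\For{$j=0,\dots,J-1$}
\State Let $\pi(S)\propto\exp\big(\beta\big(\tphi(S)-\sum_{i\in S}g_i^{(j)}\big)\big)$
\State Draw $t$ uniformly from $\{0,\dots,\tau-1\}$
\State $S\gets$ the state after $t$ steps of Glauber dynamics for $\pi$, started at $\emptyset$
\State $X_i\gets1$ for $i\in S$, and $X_i\gets-1$ for $i\in W\setminus S$
\State $\g^{(j+1)}\gets\g^{(j)}+(\Delta/n)\vec X$
\EndFor
\State \Return $\frac1J\sum_{j<J}\g^{(j)}$
\EndProcedure
\end{algorithmic}
\caption{Estimating all marginal values together. A Glauber step picks $i\in W$ uniformly and resamples its membership from $\pi$, conditioned on the other elements. It uses two queries.}
\label{fig:marg}
\end{figure}

Every iterate satisfies $|g_i^{(j)}|\le U+2\Delta+4n\Delta\le4nU$. We first analyze one iteration, with $\g=\g^{(j)}$ fixed. Let $\nu$ be the law of the sample $S$, and let $K_i$ be the Markov kernel that resamples element $i$. The next lemma is the local stationarity argument of~\cite{LMRRW24}.

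\begin{lemma}\label{lem:local}
We have $\sum_{i\in W}\|\nu-\nu K_i\|_1\le e^{-5L}$.
\end{lemma}
\begin{proof}
Let $m=|W|$, and let $\nu_t$ be the law after $t$ steps. Initially,
\[ \KL(\nu_0\|\pi)=\ln(1/\pi(\emptyset))\le n+\beta(2U+4n^2U)\le7n^2L/\xi. \]
The chain rule gives $\KL(\nu_t\|\pi)=\KL(\nu_t\|\nu_tK_i)+\KL(\nu_tK_i\|\pi)$ for each $i$. Since $\nu_{t+1}=\frac1m\sum_i\nu_tK_i$, convexity and Pinsker's inequality give
\[ \KL(\nu_t\|\pi)-\KL(\nu_{t+1}\|\pi)\ge\frac1m\sum_i\KL(\nu_t\|\nu_tK_i)\ge\frac1{2m}\sum_i\|\nu_t-\nu_tK_i\|_1^2. \]
We sum over $t<\tau$ and use $\nu=\frac1\tau\sum_t\nu_t$. By the triangle and Cauchy--Schwarz inequalities,
\[ \sum_i\|\nu-\nu K_i\|_1\le\big(2m^2\,\KL(\nu_0\|\pi)/\tau\big)^{1/2}\le e^{-5L}. \qedhere \]
\end{proof}

Let $\sigma_i=-1$ if $g_i>u_i$, and $\sigma_i=1$ otherwise. This is the direction in which $g_i$ should move. Define
\[ z_i=\beta d_i(\g),\qquad Y=\sum_iz_i\sigma_iX_i,\qquad H(\g)=\sum_i\ln\cosh(z_i/2). \]
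The variable $Y$ measures how well the update agrees with the correct directions.

\begin{lemma}\label{lem:drift}
We have $\E_\nu[Y]\ge H(\g)-11L$.
\end{lemma}
\begin{proof}
Write $H=H(\g)$, and let $h_0$ be the indicator function of the event $Y\le2H-10L$. We compare $\nu$ with the product distribution in which $\sigma_iX_i=1$ with probability $q_i=e^{z_i}/(1+e^{z_i})$. Under that distribution,
\[ \E e^{-Y/2}=\prod_i\frac{2e^{z_i/2}}{1+e^{z_i}}=e^{-H}. \]
By Markov's inequality, the event has probability at most $e^{-5L}$ there.

Number the elements of $W$ as $1,\dots,m$. Obtain $h_i$ from $h_{i-1}$ by averaging over coordinate $i$ with the probability $q_i$. Each $h_i$ takes values in $[0,1]$ and is non-increasing in every $\sigma_lX_l$. The function $h_m$ is a constant, and $h_m\le e^{-5L}$.

Let $\lambda(S)=\exp(\beta(\varphi(S)-\tphi(S)))$, which lies in $[e^{-L},e^L]$. We claim that
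\begin{equation}\label{eq:hybrid}
\sum_S\lambda(S)\,(\nu K_i)(S)\,\big(h_{i-1}(S)-h_i(S)\big)\le0.
\end{equation}
If $z_i=0$, then $h_{i-1}=h_i$. Otherwise, fix the part $S'$ of the set outside $i$. Multiplying by $\lambda$ cancels the oracle errors, so under the measure $\lambda\cdot(\nu K_i)$ the odds of including $i$ are
\[ \exp\big(\beta(\varphi(S'\cup\{i\})-\varphi(S')-g_i)\big). \]
These odds are at least $e^{z_i}$ if $g_i<\ell_i$, and at most $e^{-z_i}$ if $g_i>u_i$. In both cases $\sigma_iX_i=1$ has conditional probability at least $q_i$. Since $h_{i-1}$ is non-increasing in $\sigma_iX_i$, this proves~\eqref{eq:hybrid}.

Replacing $\nu K_i$ by $\nu$ changes the sum in~\eqref{eq:hybrid} by at most $e^L\|\nu-\nu K_i\|_1$. Adding over $i$ and applying Lemma~\ref{lem:local}, we get $\sum_S\lambda(S)\nu(S)h_0(S)\le e^L(h_m+e^{-5L})$. Hence
\[ \Pr_\nu[Y\le2H-10L]\le2e^{-3L}. \]
Finally, $z\le2\ln\cosh(z/2)+2$ for all $z$, so we always have $Y\ge-2H-2n$. Using $L\ge2$ and $n\le e^L$,
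\[ \E_\nu[Y]\ge2H-10L-2e^{-3L}(4H+2n)\ge H-11L. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:marg}
For every fixed $\vec\omega\in\R^W_+$, the output $\g$ of \textsc{Marginals} satisfies
\[ \E\sum_i\omega_id_i(\g)\le144\,\Delta\left(\frac{\|\vec\omega\|_2}{\sqrt L}+\|\vec\omega\|_\infty\right). \]
\end{lemma}
\begin{proof}
Let $D_j=\sum_id_i(\g^{(j)})^2$, and let $Y_j$ be the value of $Y$ in iteration $j$. We have $D_0\le4n\Delta^2$. Comparing $\g^{(j+1)}$ with the projection of $\g^{(j)}$ onto $\prod_i[\ell_i,u_i]$ gives
\[ D_{j+1}\le D_j-\frac{2\Delta}{n\beta}Y_j+\frac{\Delta^2}{n}. \]
Therefore $\sum_jY_j\le\frac{\beta\Delta}2(4n^2+J)=LJ$. By Lemma~\ref{lem:drift}, $\frac1J\sum_j\E H(\g^{(j)})\le12L$. Since $H$ is convex, the output satisfies $\E H(\g)\le12L$.

The function $\ln\cosh(z/2)$ is convex, and its second derivative is at least $1/6$ on $[0,1]$. So it is at least $\min\{z^2,z\}/12$ for $z\ge0$. Treating the coordinates with $z_i\le1$ and $z_i>1$ separately,
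\[ \sum_i\omega_iz_i\le\|\vec\omega\|_2\sqrt{12H(\g)}+12\|\vec\omega\|_\infty H(\g). \]
We take expectations, apply Jensen's inequality, and divide by $\beta=L/\Delta$.
\end{proof}

\smallskip
{\bf Implementation of the gradient estimate.} Let $\x\le\y$ be points of the cube, and let $\vec w=\y-\x$. Let $w_{\min}$ be the smallest positive $w_i$, or $1$ if there is none. The procedure $\textsc{Grad}(\x,\y)$ returns the average of $N=\lceil16n^4/(\xi w_{\min})^2\rceil$ independent copies of the following vector $\vec G$.
\begin{enumerate}
\item Independently put each $i$ in $R^-$ with probability $x_i$, in $W$ with probability $w_i$, and in neither otherwise. Let $R^+=R^-\cup W$.
\item Choose $U>0$ so that $f(S)\le U$ whenever $S\subseteq R^+\cup\{i\}$ for some $i$. Each application below specifies $U$.
\item If $W\ne\emptyset$, run \textsc{Marginals} on $\tphi(S)=\tf(R^-\cup S)$ to get $\g\in\R^W$.
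\item Set $G_i=g_i/w_i$ if $i\in W$, and $G_i=0$ if $w_i>0$ and $i\notin W$. If $w_i=0$, set $G_i=\tf(R^-\cup\{i\})-\tf(R^-\setminus\{i\})$.
\end{enumerate}
The running time is $\poly(e^L,1/\xi,1/w_{\min})$. For $\vec v\in[0,1]^n$, define
\[ \kappa(\vec v)=1+\Big(\frac1L\sum_{i:w_i>0}\frac{v_i^2}{w_i}\Big)^{1/2}+\max_{i:w_i>0}\frac{v_i}{w_i}+\sum_{i:w_i=0}v_i, \]
where an empty maximum is $0$.

\begin{lemma}\label{lem:grad}
Let $d_i$ be the distance from the $i$-th coordinate of $\textsc{Grad}(\x,\y)$ to $[\nabla_iF(\y),\nabla_iF(\x)]$, and let $\bar U=(\E U^2)^{1/2}$. For every $\mathcal V\subseteq[0,1]^n$,
\[ \E\sup_{\vec v\in\mathcal V}\ip{\vec d}{\vec v}\le144\,\xi\,\bar U\sup_{\vec v\in\mathcal V}\kappa(\vec v). \]
\end{lemma}
\begin{proof}
By submodularity, $\varphi(S)=f(R^-\cup S)$ satisfies the assumptions of this section with
\[ \ell_i=f(R^+)-f(R^+\setminus\{i\}),\qquad u_i=f(R^-\cup\{i\})-f(R^-). \]
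Conditioned on $i\in W$, these have means $\nabla_iF(\y)$ and $\nabla_iF(\x)$.

Let $\bar d_i$ be the distance from $\E G_i$ to $[\nabla_iF(\y),\nabla_iF(\x)]$. If $w_i=0$, then $\bar d_i\le2\xi\bar U$. If $w_i>0$, then $\E G_i=\E[g_i\mid i\in W]$, and so $\bar d_i\le\E[d_i(\g)\mid i\in W]$.

Fix $\vec v$. We apply Lemma~\ref{lem:marg} conditionally on $(R^-,W,U)$, with $\omega_i=v_i/w_i$ for $i\in W$. Since $\E\|\vec\omega\|_2^2=\sum_{i:w_i>0}v_i^2/w_i$, the Cauchy--Schwarz inequality yields
\[ \sum_i\bar d_iv_i\le144\,\xi\bar U(\kappa(\vec v)-1). \]
The numbers $\bar d_i$ are deterministic, so this holds for all $\vec v$ simultaneously.

It remains to add the sampling error. Since $|G_i|\le4nU/w_{\min}$, the average of $N$ copies is at expected $\ell_1$ distance at most $4n^2\bar U/(w_{\min}\sqrt N)\le\xi\bar U$ from $\E\vec G$.
\end{proof}

\section{Robust Double Greedy Algorithm}\label{sec:double}

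Figure~\ref{fig:double} gives the algorithm for the unconstrained problem. It uses the proportional update of~\cite{BFNS15,ENV18}, modified so that both points move by at least $\alpha$ in every coordinate. As a result, each bracket passed to \textsc{Grad} lies inside the step that follows it.

\begin{figure}[t]
\begin{algorithmic}[1]
\Procedure{RobustDoubleGreedy}{$\tf,U$}
\State $T\gets\lceil1/\eps^2\rceil$, \ $\eta\gets(1-2\eps)/T$, \ $\alpha\gets\eps^2\eta$
\State $\x\gets\eps\one$, \ $\y\gets(1-\eps)\one$
\For{$t=0,\dots,T-1$}
\State $\hat a\gets\textsc{Grad}(\x,\x+\alpha\one)$, \ $\hat b\gets-\textsc{Grad}(\y-\alpha\one,\y)$
\ForAll{$i\in V$}
\State $\hat r_i\gets\hat a_i^+/(\hat a_i^++\hat b_i^+)$, or $1/2$ if the denominator is $0$
\State $r_i\gets(1-2\eps^2)\hat r_i+\eps^2$
\EndFor
\State $\x\gets\x+\eta\vec r$, \ $\y\gets\y-\eta(\one-\vec r)$
\EndFor
\State \Return $R(\x)$
\EndProcedure
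\end{algorithmic}
\caption{The unconstrained algorithm. Every call to \textsc{Grad} uses the same guess $U\in[M,2M]$.}
\label{fig:double}
\end{figure}

\smallskip
{\bf Analysis of the approximation guarantee.} Let $\x^{(t)},\y^{(t)}$ be the points after $t$ iterations, and let $\p^{(t)}$ be the projection of $\one_O$ onto the box between them. The gap shrinks by $\eta$ in every coordinate in each iteration, so the three points coincide at time $T$. Following~\cite{ENV18}, we track
\[ \Psi_t=\tfrac12\big(F(\x^{(t)})+F(\y^{(t)})\big)+F(\p^{(t)}),\qquad\Phi_t=\ip{\nabla F(\x^{(t)})-\nabla F(\y^{(t)})}{\one}. \]
Let $E_t$ be the sum of $\|\vec d\|_1$ over the two calls to \textsc{Grad} in iteration $t$.

\begin{lemma}\label{lem:step}
We have $\Psi_{t+1}-\Psi_t\ge-\eta\big(2E_t+\frac52(\Phi_t-\Phi_{t+1})+6\eps M\big)$.
\end{lemma}
\begin{proof}
Let $\vec a=\nabla F(\x^{(t)})$ and $\vec b=-\nabla F(\y^{(t)})$, so that $\vec a+\vec b\ge0$. By Lemma~\ref{lem:concave},
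\begin{align*}
F(\x^{(t+1)})-F(\x^{(t)})&\ge\eta\ip{\vec a}{\vec r}-\eta\ip{\nabla F(\x^{(t)})-\nabla F(\x^{(t+1)})}{\one},\\
F(\y^{(t+1)})-F(\y^{(t)})&\ge\eta\ip{\vec b}{\one-\vec r}-\eta\ip{\nabla F(\y^{(t+1)})-\nabla F(\y^{(t)})}{\one}.
\end{align*}
The two subtracted inner products add up to $\Phi_t-\Phi_{t+1}$.

Coordinate $i$ of $\p$ either rises by at most $\eta r_i$ or falls by at most $\eta(1-r_i)$. Along this move, the gradient stays between $-\vec b$ and $\vec a$. Hence, with
\[ \chi(a,b,r)=\tfrac12\big(ra+(1-r)b\big)-\max\{rb,(1-r)a,0\}, \]
we have
\begin{equation}\label{eq:psi}
\Psi_{t+1}-\Psi_t\ge\eta\sum_i\chi(a_i,b_i,r_i)-\tfrac\eta2(\Phi_t-\Phi_{t+1}).
\end{equation}

Let $s_i=|\hat a_i-a_i|+|\hat b_i-b_i|$. We evaluate $\chi(\hat a_i,\hat b_i,\hat r_i)$ in three cases.
\begin{itemize}
\item If both estimates are positive, it equals $(\hat a_i-\hat b_i)^2/(2(\hat a_i+\hat b_i))\ge0$.
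\item If exactly one is positive, it equals half of that estimate.
\item If neither is positive, it equals $(\hat a_i+\hat b_i)/4\ge-s_i/4$.
\end{itemize}
The function $\chi$ is $\frac32$-Lipschitz in each of $a$ and $b$, and $\frac32(|a|+|b|)$-Lipschitz in $r$. Since $|r_i-\hat r_i|\le\eps^2$,
\[ \chi(a_i,b_i,r_i)\ge-2s_i-\tfrac32\eps^2(|a_i|+|b_i|). \]
By Lemma~\ref{lem:interior}, the last terms sum to at most $6\eps M$ in absolute value.

Finally, $\x^{(t)}+\alpha\one\le\x^{(t+1)}$ and $\y^{(t)}-\alpha\one\ge\y^{(t+1)}$. So the gradient intervals of the two calls have total length at most $\Phi_t-\Phi_{t+1}$. The numbers $a_i$ and $-b_i$ are endpoints of these intervals, and thus $\sum_is_i\le E_t+\Phi_t-\Phi_{t+1}$. Substituting into~\eqref{eq:psi} proves the lemma.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:usm}]
We may assume that $\xi=\eps^5\sqrt{L/n}$. Suppose first that $M\le U\le2M$. Lemma~\ref{lem:interior} gives $\Psi_0\ge(1-2\eps)M$ and $\Phi_0\le4M/\eps$. We also have $\Phi_T=0$, $\Psi_T=2F(\x^{(T)})$, $\eta\le\eps^2$, and $\eta T\le1$. Summing Lemma~\ref{lem:step} over $t$,
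\[ \E F(\x^{(T)})\ge(1/2-9\eps)M-\max_t\E[E_t]. \]
Now apply Lemma~\ref{lem:grad} with $\mathcal V=\{\one\}$. Since $\alpha\ge\eps^4/4$ and $L\le n$,
\[ \E[E_t]=O\Big(\xi M\big(1+\sqrt{n/(\alpha L)}+1/\alpha\big)\Big)=O\big(\eps^{-4}\xi M\sqrt{n/L}\big)=O(\eps M). \]

To remove the assumption on $U$, let $\tilde\mu=\max_{|S|\le1}\tf(S)$. Then $\tilde\mu/2\le M\le2n\tilde\mu$, so one of $O(\log n)$ guesses $U=2^j\tilde\mu$ lies in $[M,2M]$. We run the algorithm for each guess and keep the output with the largest value of $\tf$. This loses a factor $1-2\xi$. There are $O(\eps^{-2}\log n)$ calls to \textsc{Grad} in total, and each takes time $\poly(1/\eps)e^{O(L)}$.
\end{proof}

\section{Robust Continuous Greedy Algorithm}\label{sec:cont}

Now let $f$ be monotone, and let $P$ be the polytope of a matroid of rank $k$. The algorithm takes a parameter $\delta\in(0,1/4]$, a point $\vec c\in P$ with positive coordinates, and a set $I\subseteq V$ of coordinates to be estimated jointly. It also takes a number $\Gamma$ such that
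\begin{equation}\label{eq:gamma}
\Gamma\ge1+\Big(\frac1L\sum_{i\in I}\frac{v_i}{c_i}\Big)^{1/2}+\max_{i\in I}\frac1{c_i}+\sum_{i\notin I}v_i\qquad\text{for all }\vec v\in P.
\end{equation}
We increase $\xi$ to $\delta^3/\Gamma$ if it is smaller, and we set $\Lambda=1440\,\xi\Gamma/\delta^2$. The algorithm appears in Figure~\ref{fig:cont}, and it runs in time $\poly(e^L,1/\delta,\Gamma)$.

\begin{figure}[t]
\begin{algorithmic}[1]
\Procedure{RobustContinuousGreedy}{$\tf,P,\delta,\vec c,I,\Gamma$}
\State $T\gets\lceil n/\delta+2+\Lambda\rceil$, \ $\eta\gets(1-2\delta)/T$, \ $\x\gets\delta\vec c$
\State $w_i\gets\delta^2c_i$ for $i\in I$, and $w_i\gets0$ for $i\notin I$
\For{$t=0,\dots,T-1$}
\State $\hat g\gets\textsc{Grad}(\x,\x+\vec w)$
\State $\x\gets\x+\eta\vec v$, where $\vec v\in\arg\max_{\vec v'\in P}\ip{\hat g}{\vec v'}$
\EndFor
\State \Return $\x$
\EndProcedure
\end{algorithmic}
\caption{The constrained algorithm. Inside \textsc{Grad} we take $U=2\tf(R^+)+2\max_i\tf(\{i\})$.}
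\label{fig:cont}
\end{figure}

\smallskip
{\bf Analysis of the approximation guarantee.} The point $\x+\vec w$ is always dominated by a combination of points of $P$ with total weight at most $\delta+\delta^2+1-2\delta\le1$. So both $\x$ and $\x+\vec w$ lie in $P$. The choice of $U$ is valid, because $f(R^+)+\mu\le U\le3(f(R^+)+\mu)$.

\begin{lemma}\label{lem:cont}
The output satisfies
\[ \E F(\x)\ge\frac{1-e^{2\delta-1}}{1+\delta+\Lambda}\,M-\big(\min\{\Lambda,1\}+\delta\big)\mu. \]
\end{lemma}
\begin{proof}
Condition on $\x=\x^{(t)}$, and let $\y=\x+\vec w$. Since $\vec w\le\delta\x$ and $\nabla F\ge0$, Lemma~\ref{lem:concave} gives
\[ F(\y)\le F(\x)+\delta\ip{\nabla F(\x)}{\x}\le(1+\delta)F(\x). \]
By Lemma~\ref{lem:moment}, $\bar U\le3(F(\y)+3\mu/2)\le5(F(\x)+\mu)$. By~\eqref{eq:gamma}, $\kappa\le\Gamma/\delta^2$ on $P$. Lemma~\ref{lem:grad} therefore shows that $E=\sup_{\vec v'\in P}\ip{\vec d}{\vec v'}$ has mean at most $\frac\Lambda2(F(\x)+\mu)$.

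We use the upper end of the bracket for our direction $\vec v$, and the lower end for the optimum:
\[ \ip{\nabla F(\x)}{\vec v}\ge\ip{\hat g}{\vec v}-E\ge\ip{\hat g}{\one_O}-E\ge\ip{\nabla F(\y)}{\one_O}-2E\ge M-F(\y)-2E. \]
The last step uses Lemma~\ref{lem:concave} and monotonicity.

Let $D_t=\ip{\nabla F(\x^{(t)})-\nabla F(\x^{(t+1)})}{\one}\ge0$. The step increases $F$ by at least $\eta\ip{\nabla F(\x)}{\vec v}-\eta D_t$. With $\theta=1+\delta+\Lambda$, we obtain
\[ \E F(\x^{(t+1)})\ge(1-\eta\theta)\,\E F(\x^{(t)})+\eta(M-\Lambda\mu)-\eta\,\E D_t. \]
Here $\eta\theta\le1$. The terms $D_t$ telescope, and all partial derivatives lie in $[0,\mu]$, so $\eta\sum_tD_t\le\eta n\mu\le\delta\mu$. Unrolling the recurrence,
\[ \E F(\x^{(T)})\ge\frac{1-(1-\eta\theta)^T}{\theta}(M-\Lambda\mu)-\delta\mu. \]
The lemma follows from $0\le(1-\eta\theta)^T\le e^{2\delta-1}$ and $\Lambda/\theta\le\min\{\Lambda,1\}$.
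\end{proof}

\smallskip
{\bf Choice of the starting point.} For a general matroid we use an approximately proportionally fair point. The following standard fact is proved in the appendix.

\begin{lemma}\label{lem:center}
In polynomial time, one can find a point $\vec c\in P$ with positive coordinates such that $\sum_iv_i/c_i\le2n$ for all $\vec v\in P$.
\end{lemma}

\begin{proof}[Proof of the algorithmic parts of Theorems~\ref{thm:card} and~\ref{thm:matroid}]
We round the output using Lemma~\ref{lem:round}. Lemma~\ref{lem:cont} then has two consequences.

First, suppose that $\xi=O(\eps^3/\Gamma)$, and take $\delta=\eps$. Then $\Lambda=O(\eps)$, and the ratio is $1-1/e-O(\eps)$.

Second, for arbitrary $\xi$, take $\delta=1/4$. Then $\E F(\x)+\frac54\mu=\Omega(M/(1+\xi\Gamma))$. The singleton that maximizes $\tf$ has value at least $\mu/3$. Returning this singleton or the rounded output, each with probability $1/2$, gives the ratio $\Omega(1/(1+\xi\Gamma))$.

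It remains to satisfy~\eqref{eq:gamma}.
\begin{itemize}
\item For Theorem~\ref{thm:card}, take $\vec c=(k/n)\one$ and $I=V$. Since $k\ge\sqrt{nL}$, the right-hand side of~\eqref{eq:gamma} is at most $1+\sqrt{n/L}+n/k\le3\sqrt{n/L}$. In addition, a uniformly random $k$-set has expected value at least $(k/n)f(V)\ge(k/n)M$ by submodularity. We use whichever algorithm has the better guarantee.
\item For Theorem~\ref{thm:matroid}, let $L=\ln n$ and take $\vec c$ from Lemma~\ref{lem:center}. The choice $I=\emptyset$ allows $\Gamma=k+1$. The choice $I=\{i:c_i\ge1/\sqrt n\}$ gives $\sum_{i\notin I}v_i\le n^{-1/2}\sum_iv_i/c_i\le2\sqrt n$, so it allows $\Gamma=O(\sqrt n)$. \qedhere
\end{itemize}
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use the hidden-set method of~\cite{FMV11,HS16}, with parameters chosen to match our algorithms. Let $f_O$ be a function that depends on a random set $O$ and whose optimum $M$ does not depend on $O$. Let $f_0$ be a fixed submodular function. Call $S$ \emph{quiet} if $|f_0(S)-f_O(S)|\le\xi f_O(S)$. The oracle returns $f_0(S)$ on quiet sets and $f_O(S)$ on all other sets, so it has error $\xi$.

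\begin{lemma}\label{lem:hide}
Suppose that each fixed set is quiet with probability at least $1-2e^{-3L}$, where $L\ge\ln n$. Then every algorithm with at most $e^L$ queries has ratio at most $\max_S\E f_O(S)/M+1/n$, where $S$ ranges over feasible sets.
\end{lemma}
\begin{proof}
Fix the coins of the algorithm and run it on $f_0$. The queries and the output of this run do not depend on $O$. With probability at least $1-2e^{-2L}\ge1-1/n$, all these queries are quiet, and then the actual run is identical. Otherwise, the output has value at most $M$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:card} and~\ref{thm:matroid}]
Let $O$ be a uniformly random $k$-set, and let $B>0$. For a set $S$ of size $s$, put $m=sk/n$ and define
\[ f_O(S)=|S\cap O|+B(1+s/k),\qquad f_0(S)=m+B(1+s/k). \]
These functions are monotone and submodular. We have $M\ge k$, while every fixed feasible set has expected value at most $k^2/n+2B$. If the hypothesis of Lemma~\ref{lem:hide} holds, the ratio is therefore at most $2k/n+2B/k$.

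The set $S$ is quiet whenever $\big||S\cap O|-m\big|\le\xi B(1+s/k)$. The variable $|S\cap O|$ is hypergeometric with mean $m$, so it obeys the Bernstein and Chernoff bounds for binomial variables~\cite{Hoeffding63}.

For Theorem~\ref{thm:card}, take $B=5k\sqrt{L/n}/\xi$. By Bernstein's inequality, the deviation exceeds $\sqrt{6mL}+3L$ with probability at most $2e^{-3L}$. Using $\sqrt{2s/k}\le1+s/k$ and $L\le k\sqrt{L/n}$,
\[ \sqrt{6mL}+3L\le(\sqrt3+3)\,k\sqrt{L/n}\,(1+s/k)\le\xi B(1+s/k). \]
So the ratio is at most $2k/n+10\sqrt{L/n}/\xi$. It is also at most $1$, and the theorem follows.

For Theorem~\ref{thm:matroid}, take $L=C\ln n$, $t_0=3+2C/\gamma$, and $B=t_0/\xi$. Let $t=t_0(1+s/k)$. Then $em/t\le ek^2/(t_0n)\le n^{-2\gamma}$. In particular $m\le t$, so $S$ can fail to be quiet only if $|S\cap O|>t$. This has probability at most $(em/t)^t\le n^{-2\gamma t_0}\le e^{-3L}$. Since $k/n\le1/k$, the ratio is $O_{\gamma,C}(\min\{1,1/(\xi k)\})$.
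\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:usm}]
Let $O$ be a uniformly random set of size $n/2$, and let $B=2\sqrt{3L/n}/\xi$. Define
\[ f_O(S)=B+\frac{2|S\cap O|}{n}\Big(1-\frac{2|S\setminus O|}{n}\Big). \]
This is a constant plus a directed cut function, and $M=1+B$. Put $s=|S|/n$, $d=2|S\cap O|/n-s$, and $f_0(S)=B+s(1-s)$. Then $f_O(S)=f_0(S)+d+d^2$.

By Hoeffding's inequality for sampling without replacement, $|d|\le\sqrt{3L/n}$ with probability at least $1-2e^{-3L}$. In that case $|d+d^2|\le2|d|\le\xi B$, so $S$ is quiet. Moreover, $\E d=0$ and $\E d^2\le1/(2n)$, so $\E f_O(S)\le B+1/4+1/(2n)$. Lemma~\ref{lem:hide} bounds the ratio by $1/4+B+2/n=1/4+O(\sqrt{L/n}/\xi)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:center}}

Start from $\vec c=\one/n$, which is in $P$ because there are no loops. Maximize the linear function $\sum_iv_i/c_i$ over $\vec v\in P$, and stop if the maximum is at most $2n$. Otherwise, scale the maximizer down so that the sum equals $2n$, and replace $\vec c$ by $\vec c+(\vec v-\vec c)/(10n)$, which is again in $P$.

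This multiplies $c_i$ by $1+s_i$, where $s_i=(v_i/c_i-1)/(10n)$. We have $s_i\ge-1/10$, $\sum_is_i=1/10$, and $\sum_is_i^2\le4n^2/(100n^2)=1/25$. Since $\ln(1+s)\ge s-s^2$ for $s\ge-1/2$, the quantity $\sum_i\ln c_i$ grows by at least $3/50$. It starts at $-n\ln n$ and is never positive, so the process stops after $O(n\log n)$ steps. \qed

\end{document}
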